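\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Ab}{\mathbb{A}}
\newcommand{\Es}{\mathscr{E}}
\newcommand{\Fs}{\mathscr{F}}
\newcommand{\UG}{\mathsf{U}(\Gamma)}
\newcommand{\dG}{\partial_\infty\Gamma}
\newcommand{\norm}[1]{\left\|#1\right\|}

\title{A short proof of the regularity of hyperconvex limit sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

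\begin{document}

\begin{abstract}
We give a short proof of the theorem of Zhang and Zimmer that an $m$-hyperconvex limit set which is a topological $(m-1)$-manifold is a $C^\alpha$-submanifold of projective space for some $\alpha>1$. The proof yields their general statement, with their range of exponents. Its tools are the definition of an Anosov representation, compactness, the intermediate value theorem and invariance of domain. We also reprove their converse and their formula for the optimal exponent, and show that this exponent is attained.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In real hyperbolic geometry a limit set is rarely smooth. Bowen \cite{Bow79} showed that the limit set of a quasi-Fuchsian surface group is either a round circle or has Hausdorff dimension greater than one, and Yue \cite{Yue96} extended this to higher dimensions. The Anosov representations of Labourie \cite{Lab06} and Guichard--Wienhard \cite{GW12} behave differently. The limit curve of a Hitchin representation \cite{Lab06} and the boundary of a strictly convex divisible domain \cite{Ben04} are always $C^\alpha$ for some $\alpha>1$. Zhang and Zimmer \cite{ZZ} traced both facts to a single transversality condition. The purpose of this paper is to give a short proof of their theorem.

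Precise definitions are in Section~\ref{sec:anosov}. Let $\Gamma$ be an infinite hyperbolic group, let $2\le m\le d-1$, and let $\rho:\Gamma\to\PGL_d(\Rb)$ be $P_1$-Anosov. Write $\xi^k:\dG\to\Gr_k(\Rb^d)$ for the limit maps and $\Lambda:=\xi^1(\dG)$ for the limit set. Throughout, \emph{$M$ is a closed $\rho(\Gamma)$-invariant subset of $\Pb(\Rb^d)$ containing $\Lambda$}. Following \cite{ZZ}, we call $M$ \emph{$\rho$-controlled} if $M\cap\xi^{d-1}(y)=\xi^1(y)$ for all $y\in\dG$. When $\rho$ is also $P_m$-Anosov, we call $M$ \emph{$m$-hyperconvex} if the sum
\[
a_1+a_2+\xi^{d-m}(y)
\]
is direct whenever $a_1,a_2,\xi^1(y)$ are three distinct points of $M$. The number $\Fs_m(\rho)>1$ below is a ratio of contraction rates, recalled in Section~\ref{sec:rate}.

\begin{theorem}[{\cite[Theorems 1.1 and 4.2]{ZZ}}; see Theorem~\ref{thm:body}]\label{thm:main}
Let $M$ be a topological $(m-1)$-manifold. If
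\begin{enumerate}
\item[($\dagger$)] $\rho$ is $P_m$-Anosov and $M$ is $m$-hyperconvex,
\end{enumerate}
then
\begin{enumerate}
\item[($\ddagger$)] $M$ is $C^\alpha$ along $\Lambda$ whenever $1<\alpha<\Fs_m(\rho)$, and $T_{\xi^1(x)}M=\xi^m(x)$ for all $x\in\dG$.
\end{enumerate}
In particular, if $\dG$ is a topological $(m-1)$-manifold and $(\dagger)$ holds for $M=\Lambda$, then $\Lambda$ is a $C^\alpha$-submanifold of $\Pb(\Rb^d)$ for some $\alpha>1$.
\end{theorem}

In \cite{ZZ} the set $M$ is also assumed to be $\rho$-controlled, which we do not need.

Here is the proof in outline. A point $v$ of the flow space of $\Gamma$ carries a norm $\norm{\cdot}_v$ on $\Rb^d$, and it splits each vector as $X=X_1+X_2+X_3$. Given $[X]\in M$ near $\xi^1(v^+)$, flow $v$ until
\begin{equation}\label{eq:stop}
\norm{X_2+X_3}_v=\norm{X_1}_v.
\end{equation}
The pairs $(v,[X])$ satisfying \eqref{eq:stop} form a compact set modulo $\Gamma$, on which $X_2\neq0$ by hyperconvexity. This bounds $X_3$ by a power of $X_2$. When $M$ is written as a graph, $X_1$, $X_2$ and $X_3$ are exactly the constant term, the linear term and the remainder in Taylor's formula, so this bound is the conclusion of the theorem.

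\begin{remark}\
\begin{enumerate}
\item The splitting, the plan of flowing to a cocompact set of pairs, and the use of invariance of domain all come from \cite{ZZ}. The long part of that proof is the construction of the set of pairs, which takes up \cite[Section 3]{ZZ}. It passes to the symmetric square of $\rho$, obtains a convex cocompact action from theorems of Danciger--Gu\'eritaud--Kassel \cite{DGK} and Zimmer \cite{Zim21}, identifies a Hilbert geodesic flow with the flow space by Gromov's uniqueness theorem, and projects $M$ to the flow lines. Equation \eqref{eq:stop} replaces all of this. The Taylor decomposition then replaces the estimates of projective distances in \cite[Section 4]{ZZ}. Expanding a small configuration until it has definite size is an old device, known in conformal dynamics as the conformal elevator.
\item Pozzetti--Sambarino--Wienhard \cite[Section 7]{PSW21} independently proved that $\Lambda$ is $C^1$ in the case $M=\Lambda$, using cone types and singular value estimates. Their statement gives no exponent and does not cover other sets $M$.
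\end{enumerate}
\end{remark}

The proof of Theorem~\ref{thm:main} is complete at the end of Section~\ref{sec:suff}. The last two sections treat its companions. Let $\lambda_1(g)\ge\dots\ge\lambda_d(g)$ be the moduli of the eigenvalues of $g$, and set
\[
\Es_m(\rho):=\inf\left\{\frac{\log(\lambda_1(g)/\lambda_{m+1}(g))}{\log(\lambda_1(g)/\lambda_m(g))}: g\in\rho(\Gamma),\ \lambda_1(g)\ne\lambda_m(g)\right\}.
\]

\begin{theorem}[Section~\ref{sec:optimal}]\label{thm:optimal}
Let $M$ be a topological $(m-1)$-manifold satisfying $(\dagger)$, and let $\rho$ be completely reducible. Then $M$ is $C^{\alpha}$ along $\Lambda$ for $\alpha=\Es_m(\rho)$. No larger exponent works if $M$ is $\rho$-controlled and
\begin{enumerate}
\item[($\ast$)] whenever $a_1,a_2,\xi^1(y)\in M$ are distinct, the space $a_1+a_2+\xi^{d-m}(y)$ is spanned by the points of $M$ that it contains.
\end{enumerate}
\end{theorem}

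For irreducible $\rho$ this is \cite[Theorem 6.1]{ZZ}, except that only exponents $\alpha<\Es_m(\rho)$ are reached there. The endpoint was known for divisible domains by Guichard \cite{Gui05}, and the introduction of \cite{ZZ} leaves it undecided for more general convex domains. Tsouvalas \cite{Tso} proved related endpoint results for the H\"older exponents of limit maps and of conjugacies between limit sets.

\begin{theorem}[{\cite[Theorems 7.1 and 8.1]{ZZ}}; Section~\ref{sec:nec}]\label{thm:nec}
Let $\rho$ be irreducible, and if $m>2$ let $\bigwedge^m\rho$ be irreducible too. Let $M$ be a $\rho$-controlled topological $(m-1)$-manifold that is $C^\alpha$ along $\Lambda$ for some $\alpha>1$. Then $\rho$ is $P_m$-Anosov, and $\xi^1(x)+a+\xi^{d-m}(y)$ is direct whenever $\xi^1(x),a,\xi^1(y)\in M$ are distinct.
\end{theorem}

\section{Anosov representations}\label{sec:anosov}

This section contains definitions and standard facts. We represent elements of $\PGL_d(\Rb)$ by matrices of determinant $\pm1$. The choice of sign never matters. Euclidean norms and their operator norms are written $|\cdot|$. We write $A\lesssim B$ if $A\le CB$ for a uniform constant $C$, and $A\asymp B$ if $A\lesssim B\lesssim A$.

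\subsection{The flow space and the Anosov condition}

Gromov's flow space \cite[Section 8.3]{Gro87} is
\[
\UG=\{v=(v^+,v^-,s)\in\dG\times\dG\times\Rb: v^+\ne v^-\},
\]
with the flow $\varphi_t(v^+,v^-,s)=(v^+,v^-,s+t)$. It has a proper cocompact action of $\Gamma$ that commutes with the flow and induces the usual action on $(v^+,v^-)$. Fix a compact set $K$ with $\Gamma\cdot K=\UG$. Using a partition of unity, fix also a continuous family of norms $\norm{\cdot}_v$ on $\Rb^d$ with $\norm{\rho(\gamma)X}_{\gamma v}=\norm{X}_v$.

We use the original definition \cite{Lab06,GW12}, written as a dominated splitting as in \cite[Section 4]{BPS19}.

\begin{definition}
A representation $\rho$ is \emph{$P_k$-Anosov} if there are continuous equivariant maps $\xi^k:\dG\to\Gr_k(\Rb^d)$ and $\xi^{d-k}:\dG\to\Gr_{d-k}(\Rb^d)$, and constants $C,\beta>0$, such that $\Rb^d=\xi^k(v^+)\oplus\xi^{d-k}(v^-)$ and
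\begin{equation}\label{eq:anosov}
\frac{\norm{Y}_{\varphi_tv}}{\norm{Z}_{\varphi_tv}}\le Ce^{-\beta t}\,\frac{\norm{Y}_v}{\norm{Z}_v}
\end{equation}
for all $v\in\UG$, $t\ge0$, and non-zero $Y\in\xi^k(v^+)$, $Z\in\xi^{d-k}(v^-)$.
\end{definition}

If $\gamma$ has infinite order, with attracting and repelling points $\gamma^\pm$, and $v^\pm=\gamma^\pm$, then $\gamma v=\varphi_Tv$ for some $T>0$. So by \eqref{eq:anosov}, each limit map $\xi^j$ sends $\gamma^+$ to the invariant subspace of $\rho(\gamma)$ belonging to its $j$ eigenvalues of largest modulus, and $\lambda_j(\rho(\gamma))>\lambda_{j+1}(\rho(\gamma))$. The points $\gamma^+$ are dense in $\dG$, so $\xi^j(x)\subset\xi^k(x)$ whenever $j\le k$ and both maps exist. In particular $\xi^1$ is injective, and $\Lambda$ is homeomorphic to $\dG$.

When $\rho$ is both $P_1$- and $P_m$-Anosov, we get a splitting of $\Rb^d$ into
\[
E_1(v):=\xi^1(v^+),\qquad E_2(v):=\xi^m(v^+)\cap\xi^{d-1}(v^-),\qquad E_3(v):=\xi^{d-m}(v^-),
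\]
with $E_1\oplus E_2=\xi^m(v^+)$ and $E_2\oplus E_3=\xi^{d-1}(v^-)$. It is continuous, equivariant and constant along flow lines. We write $X=X_1+X_2+X_3$ for the components of a vector.

\subsection{Regularity along a subset}

\begin{definition}\label{def:reg}
Let $\alpha>1$. A topological $(m-1)$-manifold $M$ is \emph{$C^\alpha$ along $\Lambda$} if each point of $\Lambda$ has a smooth chart in which $M$ is the graph of a continuous map $f$ on an open subset of $\Rb^{m-1}$ with the following property. There are $C,\delta>0$ such that, whenever $(u,f(u))\in\Lambda$, the derivative $df_u$ exists and
\[
R(u,h):=f(u+h)-f(u)-df_u(h)\quad\text{satisfies}\quad |R(u,h)|\le C|h|^\alpha\ \text{ for }|h|<\delta.
\]
For $p=(u,f(u))\in\Lambda$, we let $T_pM\in\Gr_m(\Rb^d)$ be the projective subspace through $p$ in the direction of the graph of $df_u$.
\end{definition}

This is the definition of \cite{ZZ}. A smooth change of coordinates adds a quadratic error, so for $\alpha>2$ we further require the chart to be affine. If $u$ and $u+h$ both correspond to points of $\Lambda$ and $|k|=|h|<\delta/2$, then
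\begin{equation}\label{eq:holder}
|(df_{u+h}-df_u)(k)|=|R(u,h+k)-R(u,h)-R(u+h,k)|\lesssim|h|^{\alpha-1}|k|.
\end{equation}
So for $M=\Lambda$ and $\alpha\le 2$ the definition has its usual meaning: $M$ is $C^1$, with $(\alpha-1)$-H\"older derivative.

\section{Sufficient conditions for differentiability}\label{sec:suff}

In this section and the next, $\rho$ is $P_1$- and $P_m$-Anosov.

\subsection{The range of exponents}\label{sec:rate}

For $v\in\UG$, $t\ge0$ and non-zero $X_i\in E_i(v)$, put $n_i:=\log\big(\norm{X_i}_{\varphi_tv}/\norm{X_i}_v\big)$. The exponent of \cite{ZZ} is
\[
\Fs_m(\rho):=\liminf_{t\to\infty}\ \inf_{v,X_1,X_2,X_3}\ \frac{n_3-n_1}{n_2-n_1}.
\]
Call $\alpha>1$ \emph{admissible} if $(n_3-n_1)-\alpha(n_2-n_1)$ has a lower bound independent of $v$, $t$ and the $X_i$.

\begin{observation}\label{obs:adm}
We have $\Fs_m(\rho)>1$. Every $\alpha\in(1,\Fs_m(\rho))$ is admissible, and no $\alpha>\Fs_m(\rho)$ is.
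\end{observation}

\begin{proof}
By cocompactness the norms change by a bounded factor in time at most $1$, so $|n_i|\le\kappa(t+1)$ for some $\kappa>0$. By \eqref{eq:anosov}, both $n_2-n_1$ and $n_3-n_2$ are at least $\beta t-\log C$. Hence $\Fs_m(\rho)\ge1+\beta/(2\kappa)$. The other two claims hold because $n_2-n_1\to\infty$ uniformly as $t\to\infty$, while the $n_i$ are bounded for bounded $t$.
\end{proof}

Theorem~\ref{thm:main} is therefore contained in the following statement.

\begin{theorem}\label{thm:body}
If $M$ is an $m$-hyperconvex topological $(m-1)$-manifold and $\alpha$ is admissible, then $M$ is $C^\alpha$ along $\Lambda$, and $T_{\xi^1(x)}M=\xi^m(x)$ for all $x\in\dG$.
\end{theorem}

\subsection{The key inequality}

For a vector $X$ with $X_2\ne0$, set
\[
Q_v(X):=\frac{\norm{X_1}_v^{\alpha-1}\norm{X_3}_v}{\norm{X_2}_v^{\alpha}}.
\]
This is a continuous $\Gamma$-invariant function of $(v,[X])$. Replacing $v$ by $\varphi_tv$ multiplies a non-zero value by $e^{(n_3-n_1)-\alpha(n_2-n_1)}$. So if $\alpha$ is admissible, there is a constant $B$ with
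\begin{equation}\label{eq:mono}
Q_v(X)\le B\,Q_{\varphi_tv}(X)\qquad\text{for all }t\ge0.
\end{equation}

\begin{lemma}\label{lem:key}
If $M$ is $m$-hyperconvex and $\alpha$ is admissible, there is a constant $D$ such that for all $v\in\UG$ and $[X]\in M$,
\[
\norm{X_2+X_3}_v\le\norm{X_1}_v\quad\Longrightarrow\quad \norm{X_1}_v^{\alpha-1}\norm{X_3}_v\le D\norm{X_2}_v^\alpha.
\]
\end{lemma}

\begin{proof}
Consider the closed $\Gamma$-invariant set
\[
\Sigma:=\{(v,[X])\in\UG\times M:\ \norm{X_2+X_3}_v=\norm{X_1}_v\}.
\]
On $\Sigma$ neither $X_1$ nor $X_2+X_3$ vanishes. So the points $[X]$, $\xi^1(v^+)=E_1$ and $\xi^1(v^-)\subset E_2\oplus E_3$ are distinct, and hyperconvexity gives $X\notin E_1\oplus E_3$. That is, $X_2\ne0$. Hence $Q$ is defined on all of $\Sigma$. It is bounded by some $D_0$ on the compact set $\Sigma\cap(K\times M)$, and so on $\Sigma$ by invariance.

Now let $(v,[X])$ satisfy the hypothesis of the lemma. We may assume $X_2+X_3\ne0$. The ratio $\norm{X_2+X_3}_{\varphi_tv}/\norm{X_1}_{\varphi_tv}$ is at most $1$ when $t=0$, and it tends to infinity by \eqref{eq:anosov} with $k=1$. So it equals $1$ for some $t\ge0$, which means $(\varphi_tv,[X])\in\Sigma$. Thus $X_2\ne0$, and $Q_v(X)\le BD_0$ by \eqref{eq:mono}.
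\end{proof}

\subsection{The proof of Theorem~\ref{thm:body}}\label{sec:proof}

Given $x\in\dG$, choose $y\ne x$, and let $\Rb^d=\Rb e\oplus V\oplus W$ be the splitting at $(x,y,0)$. The affine chart
\[
\Ab:=\Pb(\Rb^d)-\xi^{d-1}(y)=\{[e+u+w]:u\in V,\ w\in W\}
\]
contains $\xi^1(x)$ and omits $\xi^1(y)$. Two distinct points of $M\cap\Ab$ with the same coordinate $u$ would span a plane meeting $W=\xi^{d-m}(y)$ non-trivially, contrary to hyperconvexity. So the projection $M\cap\Ab\to V$ is injective. Since $\dim V=m-1$, invariance of domain shows that $M\cap\Ab$ is the graph of a continuous map $f:U\to W$ on an open set $U\subset V$. Put $F(u):=e+u+f(u)$.

Suppose that $[F(u)]=\xi^1(z)$ is a point of $\Lambda$. Then $z\ne y$, and we let $v:=(z,y,0)$. We have $E_1(v)=\Rb F(u)$ and $E_3(v)=W$. The space $E_2(v)$ is a complement to $W$ in $V\oplus W$, so it is the graph of a linear map $L_z:V\to W$, depending continuously on $z$. The components of $X:=F(u+h)$ at $v$ are therefore
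\[
X=\underbrace{F(u)}_{X_1}+\underbrace{h+L_zh}_{X_2}+\underbrace{f(u+h)-f(u)-L_zh}_{X_3}.
\]

Restrict $u$ to a compact neighborhood of $0$ in $U$. Then $z$ stays in a compact subset of $\dG-\{y\}$, so $\norm{\cdot}_v\asymp|\cdot|$, $|L_z|\lesssim1$ and $|F(u)|\asymp1$ uniformly. Since $X_2+X_3=F(u+h)-F(u)$, uniform continuity gives one $\delta>0$ such that $u+h\in U$ and $\norm{X_2+X_3}_v\le\norm{X_1}_v$ whenever $|h|<\delta$. Lemma~\ref{lem:key} now reads
\[
|f(u+h)-f(u)-L_zh|\lesssim|h+L_zh|^\alpha\lesssim|h|^\alpha .
\]
As $\alpha>1$, this shows that $df_u=L_z$ and that $M$ is $C^\alpha$ along $\Lambda$. The tangent space at $\xi^1(z)$ is spanned by $F(u)$ and the vectors $h+L_zh$, so it is $E_1(v)\oplus E_2(v)=\xi^m(z)$. \qed

\section{Optimal regularity}\label{sec:optimal}

By Theorem~\ref{thm:body}, the first assertion of Theorem~\ref{thm:optimal} follows from the next result. For semisimple Zariski closures, the equality in it is \cite[Theorem 5.1]{ZZ}.

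\begin{theorem}\label{thm:EF}
If $\rho$ is completely reducible, then $\Es_m(\rho)$ is admissible and equal to $\Fs_m(\rho)$.
\end{theorem}

\subsection{Eigenvalues and singular values}

Let $\mu_1(g)\ge\dots\ge\mu_d(g)$ be the singular values of $g$. The following lemma is due to Benoist \cite{Ben97}, building on Abels--Margulis--Soifer \cite{AMS95}; see \cite[Section 4]{GGKW17}. We include a proof by Burnside's classical trace argument.

\begin{lemma}\label{lem:ams}
Let $G\le\GL_d(\Rb)$ act completely reducibly. For every $g\in G$ there is $h\in G$ with $\lambda_i(h)\asymp\mu_i(g)$ for all $i$, where the constants depend only on $G$.
\end{lemma}

\begin{proof}
In characteristic zero, tensor products of finite-dimensional completely reducible representations of a group are completely reducible \cite{Che55}. So $\tau:=\bigotimes_{k=1}^d\bigwedge^k$ is a completely reducible representation of $G$, and the algebra $A$ spanned by $\tau(G)$ is semisimple. The kernel of the form $\tr(ab)$ on $A$ is an ideal whose elements satisfy $\tr(a^n)=0$ for all $n\ge1$. It is thus a nil ideal, hence zero.

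Choose a finite set $S\subset G$ such that $\tau(S)$ spans $A$. Then $\max_{s\in S}|\tr(a\tau(s))|$ is a norm on $A$. So for each $g\in G$ some $h\in gS$ satisfies
\[
\textstyle\prod_k\big|\bigwedge^kg\big|=|\tau(g)|\lesssim|\tr\tau(h)|\lesssim\lambda_1(\tau(h))=\prod_k\lambda_1\big(\bigwedge^kh\big).
\]
Each factor obeys the opposite bound $\lambda_1(\bigwedge^kh)\le|\bigwedge^kh|\lesssim|\bigwedge^kg|$, so corresponding factors are comparable. That is, $\lambda_1(h)\cdots\lambda_k(h)\asymp\mu_1(g)\cdots\mu_k(g)$ for all $k$.
\end{proof}

We also need the growth rates along a periodic orbit. Let $\gamma$ have infinite order, let $g=\rho(\gamma)$, and let $v=(\gamma^+,\gamma^-,0)$. For $i=2,3$, let $E_i'\subsetneq E_i(v)$ be the invariant subspace belonging to the eigenvalues of $g|_{E_i(v)}$ of non-maximal modulus. If $X_1\ne0$, $X_2\notin E_2'$ and $X_3\notin E_3'$, then by the Jordan normal form
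\begin{equation}\label{eq:rates}
|g^nX_1|^{1/n}\to\lambda_1(g),\qquad |g^nX_2|^{1/n}\to\lambda_m(g),\qquad |g^nX_3|^{1/n}\to\lambda_{m+1}(g).
\end{equation}
Note also that $\alpha\le\Es_m(\rho)$ if and only if every $g\in\rho(\Gamma)$ satisfies
\begin{equation}\label{eq:eig}
\lambda_1(g)^{\alpha-1}\lambda_{m+1}(g)\le\lambda_m(g)^\alpha,
\end{equation}
and that \eqref{eq:eig} is trivial for elements of finite order.

\subsection{The proof of Theorem~\ref{thm:EF}}

Let $\alpha$ be admissible, and take $\gamma$, $g$, $v$ and $X$ as in \eqref{eq:rates}. Then $Q_v(g^nX)=Q_{\gamma^{-n}v}(X)\le BQ_v(X)$ by \eqref{eq:mono}, and taking $n$-th roots gives \eqref{eq:eig}. By Observation~\ref{obs:adm}, $1<\Fs_m(\rho)\le\Es_m(\rho)$, and it remains to prove that $\alpha:=\Es_m(\rho)$ is admissible.

Fix $v\in\UG$, $t\ge0$ and non-zero $X_i\in E_i(v)$. By equivariance we may assume $v\in K$. Choose $\gamma$ with $\varphi_tv\in\gamma K$ and put $g=\rho(\gamma)$. Then
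\[
\sigma(X):=\frac{\norm{X}_{\varphi_tv}}{\norm{X}_v}\asymp\frac{|g^{-1}X|}{|X|}\qquad\text{for all }X\ne0.
\]
Let $Y\in\xi^m(v^+)$ and $Z\in E_3(v)$ be non-zero. By cocompactness, $\norm{Y+Z}_w\asymp\norm{Y}_w+\norm{Z}_w$ for $w=v$ and $w=\varphi_tv$. By \eqref{eq:anosov}, $\sigma(Y)\lesssim\sigma(Z)$. Hence $\sigma(Y)\lesssim\sigma(Y+Z)\lesssim\sigma(Z)$.

It follows that $\sigma\gtrsim\sigma(X_2)$ on $\Rb X_2\oplus E_3(v)$, which has dimension $d-m+1$, and that $\sigma\lesssim\sigma(X_3)$ on $\xi^m(v^+)\oplus\Rb X_3$, which has dimension $m+1$. The $k$-th smallest singular value of $g^{-1}$ is $1/\mu_k(g)$, so the min-max principle gives
\[
\sigma(X_1)\gtrsim1/\mu_1(g),\qquad \sigma(X_2)\lesssim1/\mu_m(g),\qquad \sigma(X_3)\gtrsim1/\mu_{m+1}(g).
\]
Therefore
\[
e^{(n_3-n_1)-\alpha(n_2-n_1)}=\frac{\sigma(X_1)^{\alpha-1}\sigma(X_3)}{\sigma(X_2)^\alpha}\gtrsim\frac{\mu_m(g)^\alpha}{\mu_1(g)^{\alpha-1}\mu_{m+1}(g)}\gtrsim1.
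\]
The last step uses \eqref{eq:eig} and Lemma~\ref{lem:ams}, applied to the group of all matrices of determinant $\pm1$ that represent elements of $\rho(\Gamma)$. \qed

\subsection{The end of the proof of Theorem~\ref{thm:optimal}}

Let $d_\Pb$ be the distance on $\Pb(\Rb^d)$ given by the sine of the angle. Suppose that $M$ is $C^\alpha$ along $\Lambda$. Covering $\Lambda$ by finitely many charts as in Definition~\ref{def:reg}, we get
\begin{equation}\label{eq:dist}
d_\Pb(a,T_pM)\lesssim d_\Pb(a,p)^\alpha\qquad\text{for }p\in\Lambda,\ a\in M.
\end{equation}
Assume that $M$ is $\rho$-controlled and satisfies ($\ast$). We must prove \eqref{eq:eig} for $g=\rho(\gamma)$ with $\gamma$ of infinite order. Use the chart of Section~\ref{sec:proof} with $(x,y)=(\gamma^+,\gamma^-)$. We claim that some $u\in U-E_2'$ has $f(u)\notin E_3'$.

Pick $u_0\in U-E_2'$. If $m=d-1$, then $E_3'=0$, and $f(u_0)\ne0$ because $M\cap\xi^{d-1}(x)=\xi^1(x)$. If $m<d-1$, then $\xi^1(y)\subset E_3'$, since $\lambda_d(g)<\lambda_{d-1}(g)\le\lambda_{m+1}(g)$. By ($\ast$), some point of $M$ lies in $\Rb e+\Rb u_0+W$ but not in $\Rb e+\Rb u_0+E_3'$. It is not $\xi^1(y)$, so it lies in $\Ab$, as $M$ is $\rho$-controlled. It is thus $[F(u)]$ with $u\in\Rb u_0$ and $f(u)\notin E_3'$. Since $f(0)=0$, we have $u\ne0$, which proves the claim.

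Let $a_n:=[g^nF(u)]\in M$. By \eqref{eq:rates},
\[
d_\Pb(a_n,\xi^1(x))^{1/n}\to\frac{\lambda_m(g)}{\lambda_1(g)}\qquad\text{and}\qquad d_\Pb(a_n,\xi^m(x))^{1/n}\to\frac{\lambda_{m+1}(g)}{\lambda_1(g)}.
\]
Since $T_{\xi^1(x)}M=\xi^m(x)$, the estimate \eqref{eq:dist} gives \eqref{eq:eig}. \qed

\section{Necessary conditions for differentiability}\label{sec:nec}

We now prove Theorem~\ref{thm:nec}. As in \cite{ZZ}, the argument rests on the H\"older continuity of tangent and secant planes, and ends with a rescaling. We work with singular values in place of eigenvalues, much as Tsouvalas \cite{Tso} does for limit maps. This avoids limit cones and the analysis of Jordan blocks. We use the following characterization.

\begin{theorem}[\cite{KLP18,BPS19}]\label{thm:klp}
A representation $\rho:\Gamma\to\PGL_d(\Rb)$ is $P_k$-Anosov if and only if there are $C,c>0$ with $\frac{\mu_{k+1}}{\mu_k}(\rho(\gamma))\le Ce^{-c\,\ell(\gamma)}$ for all $\gamma\in\Gamma$, where $\ell$ is word length.
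\end{theorem}

We may assume $\alpha\le2$. By \eqref{eq:holder}, the equivariant map $p\mapsto T_pM$ is $(\alpha-1)$-H\"older on $\Lambda$. Let $p\in\Lambda$ and $a\in M-\{p\}$. The ratio $d_\Pb(b,T_pM)/d_\Pb(b,p)$ is the same for all $b\ne p$ on the projective line $p+a$. The estimate \eqref{eq:dist} used only Definition~\ref{def:reg}, and it gives
\begin{equation}\label{eq:secant}
d_\Pb(b,T_pM)\lesssim d_\Pb(a,p)^{\alpha-1}\qquad\text{for all $b$ on the line }p+a.
\end{equation}

For a finite set $P\subset\Lambda$, the \emph{planes of $P$} are the tangent spaces $T_pM$ with $p\in P$ if $m>2$, and the secants $p+q$ with $p\ne q$ in $P$ if $m=2$. By the above, for a fixed Riemannian distance on $\Gr_m(\Rb^d)$,
\begin{equation}\label{eq:planes}
d_{\Gr}(\Pi,T_pM)\lesssim(\diam P)^{\alpha-1}\qquad\text{for every plane $\Pi$ of $P$ and every }p\in P.
\end{equation}

Call $P$ \emph{spanning} if the Pl\"ucker vectors of its planes span $\bigwedge^m\Rb^d$. Such sets exist by the irreducibility hypotheses, and their $\rho(\Gamma)$-translates are again spanning. Since $\Lambda$ spans $\Rb^d$ and $d\ge3$, the group $\Gamma$ is non-elementary. So $\dG$ is perfect and the pairs $(\gamma^+,\gamma^-)$ are dense in $\dG\times\dG$. Applying a high power of a suitable $\gamma$, we see that every non-empty open subset of $\Lambda$ contains a spanning set.

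\subsection{The $P_m$-Anosov property}

By Theorem~\ref{thm:klp} it suffices to show that $\mu_{m+1}/\mu_m\lesssim(\mu_2/\mu_1)^{\alpha-1}$ on $\rho(\Gamma)$. If this fails, the quotient of the two sides tends to infinity along some sequence $g_n$, and we may assume that $g_n/|g_n|$ converges to a matrix $S\ne0$. As $\Lambda\not\subset\ker S$, there is a spanning set $P$ disjoint from $\ker S$.

Put $\epsilon_n:=\frac{\mu_2}{\mu_1}(g_n)$. For unit vectors with $[X],[Y]\in P$ we have $|g_nX|\asymp\mu_1(g_n)$ and $|g_nX\wedge g_nY|\le\mu_1(g_n)\mu_2(g_n)$. Hence $\diam(g_nP)\lesssim\epsilon_n$. Let $w_1,\dots,w_N$ be Pl\"ucker vectors of the planes of $P$, and let $\tau_n:=\bigwedge^mg_n$. By \eqref{eq:planes}, the lines $[\tau_nw_i]$ are within $O(\epsilon_n^{\alpha-1})$ of one another. So $|\tau_nw_i\wedge\tau_nw_j|\lesssim\epsilon_n^{\alpha-1}|\tau_n|^2$ in $\bigwedge^2(\bigwedge^m\Rb^d)$. The vectors $w_i\wedge w_j$ span this space, and therefore
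\[
\frac{\mu_{m+1}}{\mu_m}(g_n)=\frac{\mu_2}{\mu_1}(\tau_n)=\frac{|\bigwedge^2\tau_n|}{|\tau_n|^2}\lesssim\epsilon_n^{\alpha-1}.
\]
This contradicts the choice of $g_n$.

\subsection{Transversality}

We first identify the tangent spaces. Let $\gamma$ have infinite order, and choose a spanning set $P$ that omits $\xi^1(\gamma^-)$. Failure to be transverse to $\xi^{d-m}(\gamma^-)$ is a non-trivial linear condition on Pl\"ucker vectors, so some plane $\Pi$ of $P$ is transverse to it. Then $\rho(\gamma)^n\Pi\to\xi^m(\gamma^+)$. But $\rho(\gamma)^nP$ shrinks to $\xi^1(\gamma^+)$, so $\rho(\gamma)^n\Pi\to T_{\xi^1(\gamma^+)}M$ by \eqref{eq:planes}. By density and continuity, $T_{\xi^1(x)}M=\xi^m(x)$ for all $x\in\dG$.

Now let $\xi^1(x)$, $a=[X]$ and $\xi^1(y)$ be distinct points of $M$, and suppose that $\xi^1(x)+a+\xi^{d-m}(y)$ is not direct. Then $X=X_1+X_3$ at $v=(x,y,0)$. Here $X_3\ne0$ because $a\ne\xi^1(x)$, and $X_1\ne0$ because $M$ is $\rho$-controlled. By \eqref{eq:anosov}, $\norm{X_3}_{\varphi_{-n}v}/\norm{X_1}_{\varphi_{-n}v}\to0$.

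Choose $\gamma_n$ with $v_n:=\gamma_n\varphi_{-n}v\in K$, and put $p_n:=\xi^1(v_n^+)$ and $a_n:=\rho(\gamma_n)a$. Then $0<d_\Pb(a_n,p_n)\to0$. The line $p_n+a_n$ contains the point $b_n:=[\rho(\gamma_n)X_3]$ of $\xi^{d-m}(v_n^-)$, and $d_\Pb(b_n,\xi^m(v_n^+))\to0$ by \eqref{eq:secant}. This contradicts the transversality of $\xi^m$ and $\xi^{d-m}$ at a limit point of $v_n$ in $K$, and proves Theorem~\ref{thm:nec}. \qed

\end{document}
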